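# Bergman spaces and the contact flow category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of the theorem of Chanda and Hirschi that a closed non-degenerate contact manifold has a stably complex flow category, and of the existence of the global Kuranishi charts on which it rests. Our obstruction bundles consist of weighted square-integrable holomorphic 1-forms on the domain. They split when a curve breaks, so one formula perturbs all moduli spaces compatibly. The charts are smooth, their covering groups are finite, and no action bound is needed.

## 1. Introduction

### 1.1. Context

Symplectic field theory [EGH00] studies a contact manifold through punctured holomorphic curves in its symplectization. Their moduli spaces are compact [BEHWZ03] but rarely regular. Regularizations were given by Pardon [Par19] for contact homology and by Ishikawa [Ish18] in all genera. Floer homotopy theory [CJS95, AB24] asks for more: one finite-dimensional model for each moduli space, bounded by products of other such models, with compatible tangential structures.

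Chanda and Hirschi [CH25] obtained this in genus zero, and theirs is the only proof we know of. Following [AMS21, BX22, Rez22], they embed each domain in a projective space, using an approximation of the contact form with integral actions. They reduce the resulting $\mathrm{PGL}$-symmetry to a compact group, blow up the space of embedded curves twice, and extend perturbation data inductively from the boundary. The approximation requires an action bound, so their flow category is a colimit along bimodules in a stable $\infty$-category. The proof below uses none of these constructions.

### 1.2. Main results

Let $(Y^{2n-1},\lambda)$ be a closed manifold with a non-degenerate contact form, and let $J$ be a $\lambda$-adapted almost complex structure. A *smooth global Kuranishi chart* $(G,\mathcal T,E,\mathfrak s)$ consists of a $G$-manifold with corners, an equivariant vector bundle, and an equivariant section. It presents the orbispace $[\mathfrak s^{-1}(0)/G]$.

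**Theorem A.** *Let $\Gamma^\pm$ be finite sequences of Reeb orbits, with $k$ entries in total, and let $\beta$ be a relative homology class.*

1. *The genus-zero moduli space $\overline{\mathcal M}^J_{\mathrm{SFT}}(\Gamma^+,\Gamma^-;\beta)$ has a smooth global Kuranishi chart with corners $\mathcal K$, with finite covering group, of virtual dimension*
$$(n-3)(2-k)+2c_1(\beta)+\sum_{\Gamma^+}\mu_{CZ}-\sum_{\Gamma^-}\mu_{CZ}-1 .$$
2. *If all orbits in $\Gamma^\pm$ are good, there is a canonical isomorphism $\mathfrak o_{\mathcal K}\cong\mathfrak o(\mathbb R)^\vee\otimes\bigotimes_{\Gamma^+}\mathfrak o_\gamma\otimes\bigotimes_{\Gamma^-}\mathfrak o_\gamma^\vee$.*

**Theorem B.** *There is a smooth stably complex symmetric flow category $\mathscr M$ whose objects are all finite sequences of Reeb orbits. The morphism space $\mathscr M(\Gamma^-,\Gamma^+)$ is a global Kuranishi chart for the leveled genus-zero $J$-holomorphic buildings with ends $\Gamma^\pm$ and one positive puncture on each connected component.*

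These are Theorems A and B of [CH25], with "smooth" in place of "rel–$C^1$". Their action-bounded flow categories have as analogues full subcategories of $\mathscr M$. If no orbit is contractible, the sequences of length one span a cylindrical flow category. We do not construct the cobordism bimodules of [CH25], which Theorem B no longer needs, and we do not compare $\mathscr M$ with their colimit.

The proof rests on three observations.

* A genus-zero building with asymptotic markers has no automorphisms, so no framing is needed to obtain a global quotient.
* Let $a$ be the $\mathbb R$-component of a curve. The $L^2$ forms $\mathrm e^{-\kappa a}P(z)\,dz$, with $P$ holomorphic, make up a vector bundle that splits exactly under breaking. A suitable $\kappa$ makes it nonzero on the curves with positive end of a given action, and zero on those with smaller action.
* Uniform bounds on all derivatives and one exponential estimate give smoothness at the corners, by interpolation. So no base space of domains is needed.

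*Remark 1.1 (Sources).* The framework is that of [AB24, CH25], and buildings without levels are Pardon's. Holomorphic sections serve as obstruction spaces in [AMS21]. Bundles over spaces of branched covers that split at the boundary appear in [HT07, Fab07]. Smoothness from exponential decay is due to [FOOO16], and to [Ish18] for leveled buildings; the gluing profile is that of [HWZ21]. The sliding homotopy of §4.3 follows [AB21, AB24, CH25], and Lemma 4.3 amounts to mapping to the cube category of [CJS95]. We have not seen the perturbation (3.2) elsewhere.

## 2. Moduli spaces of buildings

### 2.1. Background

Write $\xi=\ker\lambda$, $R$ for the Reeb field, and $\widehat Y=\mathbb R\times Y$ with first coordinate $a$. The structure $J$ is translation invariant, sends $\partial_a$ to $R$, and is $d\lambda$-compatible on $\xi$. For tame $J$, see Remark 4.6. We use the metric $\mathsf g=da^2+\lambda^2+d\lambda(\cdot,J\cdot)$, in which Reeb orbits are geodesics.

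Put $S^1=\mathbb R/2\pi\mathbb Z$ and parametrize each orbit once and for all, with $\dot\gamma=A(\gamma)R$. We call $A(\gamma)$ the action and write $m_\gamma$ for the multiplicity. Only finitely many orbits have action below a given bound.

Along a trivial cylinder $(s,t)\mapsto(A(\gamma)s+s_0,\gamma(t+t_0))$ we have $T\widehat Y=N\oplus\xi$, where $N=\langle\partial_a,R\rangle\cong\mathbb C$. Up to a factor $\frac12$, the linearized Cauchy–Riemann operator is
$$L=(\partial_s+i\partial_t)\oplus(\partial_s+\mathbf A_\gamma),\qquad \mathbf A_\gamma=A(\gamma)J\mathcal L_R ,$$
and $\mathbf A_\gamma$ is self-adjoint and invertible. Along a constant cylinder we put $N=T\widehat Y$ and $L=\partial_s+J\partial_t$.

### 2.2. Buildings

**Definition 2.1.** A *building* is modelled on a tree. Its exterior edges, or *ends*, are labeled by the entries of $\Gamma^\pm$. Each interior edge is either a *node* or a directed *Reeb edge* labeled by an orbit. Each vertex $v$ carries a sphere with one special point per adjacent edge, and a smooth map $u_v=(a,u_Y)$ from the complement of these points to $\widehat Y$. We require the following.

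1. At each special point, $u_v$ converges exponentially in $C^1$ to the appropriate end of a trivial cylinder. At a node it converges instead to a point, the same from both sides.
2. Each Reeb edge carries an isometry between its two circles of directions that matches the limit loops.
3. The energy $\mathcal E_v=\frac1{2\pi}\int u_Y^*d\lambda$ is non-negative, and is positive if $v$ has fewer than three special points.

Each *cluster*, meaning a maximal subtree joined by nodes, is taken modulo translation. A *marking* is a direction at each end that the limit loop sends to $\gamma(0)$. The group $G=\prod_{\Gamma^+\sqcup\Gamma^-}\mathbb Z/m_\gamma$ acts by changing the marking.

The maps need not be holomorphic. For holomorphic maps, (3) is the usual stability condition.

By Stokes' theorem the labels determine the energies. *Each side of a node contains a positive end.* Otherwise that side would have no ends and zero energy, yet it would contain a vertex with only one special point.

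We root the tree at the first positive end. On each sphere we call the special point facing the root $\infty$. Its complement has an affine coordinate $z_v$, and the other special points have positions $c_e$. Every edge has a signed action $\alpha_e$, zero for nodes, such that $a=\alpha_e\log|z_v-c_e|+O(1)$ near $c_e$ and $a=\alpha_e\log|z_{v'}|+O(1)$ near $\infty$ on the next vertex $v'$. If $\mathrm{in}$ denotes the edge at $\infty$, then
$$\mathcal E_v=\alpha_{\rm in}-\sum_e\alpha_e .$$

**Lemma 2.2.** *A marked building has no nontrivial automorphisms.*

*Proof.* Suppose an automorphism fixes a special point of $v$ and a direction there. Moving that point to $\infty$, it acts on $v$ by $z\mapsto rz+c$ with $r>0$. Unless it is the identity, such a map has at most one finite periodic point and preserves no nonzero integrable 2-form. So it is the identity, by (3).

This applies to every vertex that carries an end, and it propagates across Reeb edges by (2). A piece connected by Reeb edges and carrying no end has zero energy. It is then a single vertex, since otherwise a top vertex would have negative energy. That vertex has at least three nodes, each leading to a labeled end, so the automorphism fixes three of its points. ∎

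### 2.3. Charts and convergence

Fix a building $u_0$ and coordinates $z_v$. Nearby domains $\Sigma_b$ have parameters $b=(c,\ell,\theta)$ and are glued by
$$z_v=c_e+q_ez_{v'},\qquad q_e=\exp(-\ell_e+i\theta_e),\qquad \ell_e\in(\ell_0,\infty].$$
If $\ell_e=\infty$, the edge stays broken. In that case $\theta_e$ is the matching isometry of a Reeb edge, and is forgotten for a node.

The surface $\Sigma_b$ consists of a fixed compact *thick part* and cylindrical *necks*, among which we count the ends. The positions $c$ and the angles of Reeb edges act through a smooth family of complex structures on the thick part.

Choose a smooth map $u^*$, uniformly close to $u_0$, that equals the limiting trivial or constant cylinders on the necks. After translating its pieces, it is defined on every $\Sigma_b$. The *chart* at $u_0$ consists of the maps $\exp_{u^*}\eta$, where $\eta$ is continuous and has a limit in $N$ at each special point, the same on both sides of a broken edge. Write $u_0=\exp_{u^*}\eta_0$, and let $\eta_b$ be $\eta_0$ cut off in the middle of the glued necks.

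A sequence *converges* to $u_0$ if, for suitable coordinates and translations, $b\to b_0$, $\sup|\eta-\eta_b|\to0$, and the markings converge.

### 2.4. Leveled buildings

A *leveled building* is a disjoint union of buildings and trivial cylinders, with its vertices partitioned into a nonempty ordered list of nonempty *floors*. Nodes stay within a floor and Reeb edges go strictly down. Each floor is taken modulo one common translation. The edges and ends that pass a floor are its trivial cylinders.

Define the *height* $h_v$ as the average of $a$ against a bump function on the thick part of $v$. The differences $h_v-h_{v'}$ lie in $[-\infty,\infty]$ and are infinite between different floors. Leveled buildings converge if the underlying buildings and these differences converge.

### 2.5. Quoted results

Besides local elliptic regularity and the Fredholm theory of cylindrical ends [Wen16], we use four standard facts.

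**(Q1)** The marked $J$-holomorphic leveled buildings with given ends form a compact space $\overline{\mathcal M}$, and §2.4 describes its SFT topology. This is [BEHWZ03, Theorem 10.1], together with the exponential estimates on ends and long necks [HWZ96, HWZ02, MS12].

**(Q2)** On a curve with $k$ punctures, consider sections that decay with a small exponential weight up to constants in $N$. On these, the linearized operator $D_u$ has index $n(2-k)+2c_1+\sum_+\mu_{CZ}-\sum_-\mu_{CZ}+k$ [Wen16]. So the index with matching limits is unchanged by gluing.

**(Q3)** For marked curves with smooth domain there is a natural isomorphism $\mathfrak o(D_u)\cong\bigotimes_+\mathfrak o_\gamma\otimes\bigotimes_-\mathfrak o_\gamma^\vee$. The group $\mathbb Z/m_\gamma$ acts trivially on $\mathfrak o_\gamma$ when $\gamma$ is good [BM04, Par19].

**(Q4)** (Linear gluing [FH93, Don02].) Consider first-order elliptic operators on degenerating surfaces, augmented by finitely many exponentially decaying sections. Suppose the data converge on compact sets, and that deep in the necks the operators are uniformly close to invertible translation-invariant ones. If the limit is surjective, so are the nearby operators. Their kernels form a vector bundle, with frames $L^2$-close to the preglued kernel of the limit.

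## 3. The global Kuranishi chart construction

### 3.1. Admissible functions

Fix $p>2$ and a small $\delta>0$. Put $|\eta|_*=|\nabla\eta|+|\eta|$ on the thick part. On necks put $|\eta|_*=|\nabla\eta|+|\pi^\perp\eta|$, where $\pi^\perp$ projects away from $N$. With $\mathrm{dist}$ the distance to the thick part, set
$$\|\eta\|_\delta=\sup|\eta|+\big\|\mathrm e^{\delta\,\mathrm{dist}}|\eta|_*\big\|_{L^p}.$$

To differentiate in $\ell_e$, we stretch the complex structure on a unit band in the middle of the neck and keep $\eta$ fixed. For the angle of a node we shear instead. Let $b^e$ be $b$ with $\ell_e=\infty$. Let $\eta^e$ be obtained by cutting that neck in the middle and interpolating, over a unit band, to the mean of the $N$-component of $\eta$ there.

A function $F(b,\eta)$ is *admissible* if it satisfies two conditions near $u_0$:

* Its derivatives of each order are uniformly bounded, with $\eta$ measured in the sup norm.
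* For some $\epsilon>0$ and every $e$, we have $|F(b,\eta)-F(b^e,\eta^e)|\le C\mathrm e^{-\epsilon\ell_e}$ on $\|\cdot\|_\delta$-bounded sets.

We use the same word for functions of $b$ and finitely many further variables. Admissibility is preserved by composition, by integration over compact parameter sets, and by the implicit function theorem. Examples are the limits of $\eta$ at the ends and the *observables*
$$\int\phi(z_v,u_Y)\,d^2z_v,\qquad \int\phi(z_v)(a-a^*)\,d^2z_v ,$$
where $\phi$ is smooth and compactly supported away from the special points.

**Lemma 3.1.** *Use the coordinate $r_e=1/\log\ell_e$ for a Reeb edge and $r_e\mathrm e^{i\theta_e}$ for a node. An admissible function $F$ of finitely many variables is then smooth, and $F-F|_{r_e=0}$ is flat along $r_e=0$. Adding admissible functions to $\ell_e$ and $\theta_e$ is a smooth change of coordinates, and alters $r_e$ by a flat function.*

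*Proof.* The difference $F'=F-F|_{\ell_e=\infty}$ is $O(\mathrm e^{-\epsilon\ell_e})$ and has bounded derivatives. On boxes of fixed size, the interpolation inequality
$$\|F'\|_{C^j}\le C_j\|F'\|_{C^0}^{1/2}\|F'\|_{C^{2j}}^{1/2}$$
shows that all its derivatives are $O(\mathrm e^{-\epsilon\ell_e/2})$. Passing to the new coordinates multiplies a derivative by at most a power of each $\ell_e$ whose edge is differentiated. So all derivatives extend continuously, with the stated flatness. Finally,
$$\frac1{\log(\ell+F)}=\frac{r}{1+r\log(1+F\mathrm e^{-1/r})} .\qquad∎$$

### 3.2. Bergman bundles

A *weight* consists of a number $\kappa>0$ and a real number $\kappa_i$ for each end $i$ other than the root. For an edge $e$, let $\kappa_e$ be the sum of the $\kappa_i$ over the ends at or beyond $e$, as seen from the root. Put
$$\sigma_e=\kappa\alpha_e+\kappa_e .$$
We require that no $\sigma_e$ be an integer. On the vertex $v$, set $\Phi=\kappa a+\sum_e\kappa_e\log|z_v-c_e|$ and
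$$\mathcal H_v=\{\mathrm e^{-\Phi}P\,dz_v\in L^2 \;:\; P\text{ holomorphic away from the special points}\}.$$

Translating $u$ or changing $z_v$ adds a constant to $\Phi$, and the $L^2$ norm of a 1-form is conformally invariant. So $\mathcal H_v$ is a canonical Hermitian space.

Square-integrability means that $P$ has order at least $\lfloor\sigma_e\rfloor$ at $c_e$ and degree at most $\lfloor\sigma_{\rm in}\rfloor-1$. Since $\sigma_{\rm in}-\sum\sigma_e=\kappa\mathcal E_v\ge0$, we get
$$\dim\mathcal H_v=d_v:=\lfloor\sigma_{\rm in}\rfloor-\sum_e\lfloor\sigma_e\rfloor\ \ge 0. \tag{3.1}$$
These numbers add under gluing.

For $k\in\mathbb Z$, let $\mathcal H_v^k$ consist of the functions $w(\vartheta)=\vartheta^k\omega$, where $\omega\in\mathcal H_v$ and $\vartheta$ runs over the circle of directions in the plane of $v$. Put $\mathcal H^k=\bigoplus_v\mathcal H_v^k$.

**Lemma 3.2.** *Over a chart, $\mathcal H^k$ has a frame whose Gram matrix is admissible, as are its pairings with test forms $\phi(z_v)dz_v$. Transition matrices between such frames are admissible.*

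*Proof.* Choose $d_v$ points $x$ in the thick part of each vertex $v$ of $u_0$. On the component of $\Sigma_b$ that contains $x$, define
$$\omega_x=\mathrm{const}\cdot \mathrm e^{-\Phi}\prod_{x'\ne x}(z-x')\prod_e(z-c_e)^{\lfloor\sigma_e\rfloor}\,dz .$$
The products run over the chosen points and finite special points of that component. The constant is such that $\omega_x=dz_v$ at $x$ when $\eta=0$. By Lagrange interpolation these forms are a basis of $\bigoplus\mathcal H$. They depend on $\eta$ only through the factor $\mathrm e^{-\kappa(a-a^*)}$.

Consider a neck $e$, with radial coordinate $\varsigma=|z-c_e|$. By (3.1), the zeros beyond it have total order $\lfloor\sigma_e\rfloor$, less one if $x$ lies beyond it. So in the cylindrical metric, $|\omega_x|$ is proportional to
$$\varsigma^{\lfloor\sigma_e\rfloor+1-\sigma_e}\ \text{ if $x$ is not beyond $e$},\qquad \varsigma^{\lfloor\sigma_e\rfloor-\sigma_e}\ \text{ if it is}.$$
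In both cases $\omega_x$ decays exponentially with the distance from the vertex of $x$, and so do its derivatives in $(b,\eta)$. Up to the middle of a neck, breaking that neck changes each factor of the product by a constant and an exponentially small relative error.

Hence inner products of the $\omega_x$ with each other, with test forms, and with a second such frame are admissible. These determine the transition matrices.

For $\mathcal H^k$, use the frame $\vartheta^k\omega_x$, measuring $\vartheta$ in the coordinate of the vertex of $x$. This introduces the phases $\mathrm e^{\pm ik\theta_e}$. They only multiply terms that are exponentially small in $\ell_e$, so admissibility is kept. ∎

### 3.3. Perturbations

Fix a translation-invariant complex-linear surjection $\mathsf p\colon\widehat Y\times\mathbb C^M\to T\widehat Y$. Fix also a smooth non-decreasing function $\chi$ that vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$.

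A *window* on $v$ is an affine isomorphism $g$ from $\mathbb C$ to the plane of $v$. It has a direction $\vartheta_g$, and the set of windows carries a Haar measure $dg$ that does not depend on $z_v$. Let $\Pi$ be the orthogonal projection onto $\mathcal H_v$.

A *datum* consists of a weight, an integer $k$, test $(1,0)$-forms $\psi_1,\dots,\psi_m$ on $\mathbb C$, and a $\mathbb C^M$-valued test $(0,1)$-form $\psi$. Put $f_i(g)=\|\Pi\, g_*\psi_i\|^2$. For $w\in\mathcal H^k_v$ define
$$\mu(w)=\int\chi(f_1(g))\,f_2(g)\cdots f_m(g)\,\big\langle w(\vartheta_g),g_*\psi_1\big\rangle\;\mathsf p(g_*\psi)\,dg . \tag{3.2}$$
This is a $(0,1)$-form on $v$ with values in $u_v^*T\widehat Y$. It is complex-linear in $w$, and it depends only on $u_v$ modulo translation.

**Lemma 3.3.**

1. *In a chart, $\mu(w)=\sum_v\mathsf p(\phi_v(z_v)d\bar z_v)$. Each $\phi_v$ is supported in a fixed disc and is admissible as a $C^j$-valued function, for every $j$. In particular $\mu(w)=O(\mathrm e^{-\mathrm{dist}})$.*
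2. *Fix a weight with $\mathcal H_v\neq0$. The images of $\mu$, over all data with this weight, span a dense subspace of the $(0,1)$-forms on $v$. This holds in $L^2$ and in the weighted space $L^p_\delta$.*

*Proof.* (1) As $g$ leaves every compact set, $g_*\psi_1\to0$ weakly in $L^2$. In the coordinate of its own vertex, each $\omega_x$ is $L^2$-close to its value at $u_0$. So near $u_0$ the integrand vanishes unless $g$ lies in a fixed compact set of windows in one of the coordinates $z_v$. There it is admissible by Lemma 3.2. On the necks beyond $v$, the form $d\bar z_v$ decays at rate $1$.

(2) Suppose a nonzero functional $\mathsf l$ kills all the images. Pick a window $g_0$ and $0\neq\omega\in\mathcal H_v$. Pick $\psi$ and $\psi_1$ with $\mathsf l(\mathsf p(g_{0*}\psi))\ne0$ and $|\langle\omega,g_{0*}\psi_1\rangle|>\|\omega\|$. The continuous compactly supported function
$$g\longmapsto\chi(f_1(g))\,\langle\omega,g_*\psi_1\rangle\,\mathsf l(\mathsf p(g_*\psi))$$
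is nonzero at $g_0$. By assumption it integrates to zero against every monomial in $\vartheta_g^{\pm1}$ and the functions $\|\Pi g_*\psi'\|^2$. By the Stone–Weierstrass theorem, we have a contradiction once these functions separate windows.

If they agree at $g$ and $g'$, then $g'g^{-1}$ preserves $\mathcal H_v$ and has the form $z\mapsto rz+c$ with $r>0$. Unless it is the identity, its powers are unitary operators tending weakly to zero. That is impossible on a nonzero finite-dimensional invariant subspace. ∎

### 3.4. The thickening

Given finitely many data, let $E$ be the direct sum of their bundles $\mathcal H^k$, and let $\mu$ be the sum of their maps. A *solution* is a building $u$ with $w\in E_u$ such that
$$\bar\partial_Ju+\mu(w)=0 .$$
It is *regular* if on every vertex the linearization in $(u,w)$ is surjective, with the domain fixed and with variations of $u$ that decay at all special points. Both conditions concern one vertex at a time. For $w=0$, regularity means that $D_u+\mu$ is surjective, and adding data preserves this.

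The following theorem is proved in Appendix A. There we count the coefficients of $w$ among the observables.

**Theorem 3.4.** *Regularity is an open condition, and the marked regular solutions form a Hausdorff space. Near each point this space has coordinates consisting of the $\ell_e$, the angles of nodes, and finitely many variables $y$. They have the following properties.*

1. *Admissible functions on the chart become admissible functions of the coordinates. The derivatives of $\eta$ in the coordinates are bounded in $\|\cdot\|_\delta$.*
2. *A change of coordinates is admissible in $y$, and adds admissible functions to the lengths and angles of broken edges.*
3. *Breaking Reeb edges gives the product of the corresponding spaces for the pieces, up to the finite choices of labels and matchings. This identification is admissible in the same sense.*

**Proposition 3.5.** *The marked leveled regular solutions form a smooth manifold with corners $\mathcal T$, in which $k+1$ floors give codimension $k$. The bundle $E$ and the section $\mathfrak s(u,w)=w$ are smooth and $G$-equivariant. Each boundary face has a canonical inward normal vector $\partial_r$.*

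*Proof.* Take the coordinates of Theorem 3.4 on each connected component, and choose one vertex in each cluster. The height difference across a Reeb edge $e$ is $A(\gamma_e)\ell_e$ plus an admissible function, so it can replace $\ell_e$ as a coordinate. A level structure is precisely an extension of these numbers to all height differences.

Near a point with $k+1$ floors, the height differences are freely parametrized by the differences within each floor and the gaps $R_1,\dots,R_k\in(R_0,\infty]$ between consecutive floors. The difference across a Reeb edge is a nonempty sum of gaps plus a linear function of the other parameters. So admissible functions remain admissible, with the $R_i$ in the role of the $\ell_e$.

Different choices change the heights, and hence the gaps, by admissible functions. By Lemma 3.1, the coordinates $r_i=1/\log R_i$ therefore define a smooth structure, and $\partial_{r_i}$ is well defined along $r_i=0$. The claim about $E$ and $\mathfrak s$ is Lemma 3.2. ∎

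### 3.5. Proof of Theorem A

We first find a weight with $\mathcal H_v\ne0$ for every vertex of every building with ends $\Gamma^\pm$. Take $\kappa_i=-\kappa\alpha_i-\epsilon$. Then
$$\sigma_e=\kappa\mathcal E_e-\epsilon k_e ,$$
where $\mathcal E_e$ is the energy beyond $e$ and $k_e$ is the number of ends at or beyond $e$. By stability these two numbers are not both zero.

Since $|\alpha_e|\le\sum_{\Gamma^+}A$, only finitely many values $\mathcal E_e$ occur. By Dirichlet's theorem, there are arbitrarily large $\kappa$ making all $\kappa\mathcal E_e$ as close to integers as we wish. Decrease such a $\kappa$ slightly and take $\epsilon$ small. Then every fractional part $\{\sigma_e\}$ lies in $(\frac12,1)$. Now
$$d_v=\kappa\mathcal E_v-\{\sigma_{\rm in}\}+\sum_e\{\sigma_e\}.$$
This is positive if $v$ has at least two finite special points. Otherwise $\mathcal E_v$ lies in a finite set of positive numbers, and $d_v>0$ for large $\kappa$.

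Cokernels are finite-dimensional, so Lemma 3.3(2) gives finitely many data that make any given point of $\overline{\mathcal M}$ regular. By openness and (Q1), finitely many data make all of $\overline{\mathcal M}$ regular. Let $\mathcal T$ be as in Proposition 3.5, restricted to the class $\beta$ and to a $G$-invariant finite union of coordinate neighborhoods covering $\mathfrak s^{-1}(0)$. Then $(G,\mathcal T,E,\mathfrak s)$ is a global Kuranishi chart.

Consider the locus of smooth domains. There the tangent space of $\mathcal T$ is the kernel of the linearized equation in $u$, $w$ and the $k-1$ finite punctures, modulo the affine group and translation. The linearization differs from $D_u\oplus0$ by a compact operator. With (Q2), this gives the virtual dimension.

The positions of the punctures and the affine group are complex, so on this locus
$$\mathfrak o(T\mathcal T)\otimes\mathfrak o(E)^\vee\cong\mathfrak o(\mathbb R)^\vee\otimes\mathfrak o(D_u).$$
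Now (Q3) gives the isomorphism in part (2), and it is $G$-equivariant for good orbits. The complement of this locus consists of the boundary and of strata of codimension at least two. So this isomorphism of local systems extends uniquely to $\mathcal T$. ∎

## 4. A contact flow category

### 4.1. Flow categories

We recall the definitions of [AB24, CH25]. The object $\Gamma$ is the orbifold $B\Gamma=[*/G_\Gamma]$, where $G_\Gamma=\prod_\Gamma\mathbb Z/m_\gamma$.

A *symmetric flow category* consists of derived orbifolds with corners $\mathscr M(\Gamma^-,\Gamma^+)$ over $B\Gamma^-\times B\Gamma^+$. They carry an additive energy that is proper on the zero loci, and isomorphisms for reordering $\Gamma^\pm$. There are associative, permutation-equivariant compositions
$$\mathscr M(\Gamma^-,\Gamma)\times_{B\Gamma}\mathscr M(\Gamma,\Gamma^+)\to\mathscr M(\Gamma^-,\Gamma^+). \tag{4.1}$$
These must identify their sources with the boundary faces, and two faces must meet in the triple product. Equivariance makes (4.1) invariant under permutations of equal entries of $\Gamma$, so the source is understood modulo those permutations.

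A *stably complex lift* consists of bundles $V_\Gamma\to B\Gamma$, complex virtual bundles $I$, real bundles $W$, and equivalences
$$T\mathscr M(\Gamma^-,\Gamma^+)\oplus\mathbb R\oplus V_{\Gamma^+}\oplus W\simeq I\oplus V_{\Gamma^-}\oplus W . \tag{4.2}$$
These are permutation-equivariant. On a face, the bundles $I$ and $W$ of the two factors map associatively into $I$ and $W$. The equivalence (4.2) must restrict to the composite of the equivalences for the factors, with the summand $\mathbb R$ of the lower factor as the normal direction.

We call a bundle *additive* if on each face it is, associatively, the direct sum of the corresponding bundles of the factors.

*Remark 4.1.* In [CH25], markers are unconstrained and are rotated by a torus $\mathbb T\supset G$. To pass to that presentation, replace $\mathcal T$ by $\mathcal T'=\mathbb T\times_G\mathcal T$. Then $[\mathcal T/G]=[(\mathcal T'\times\mathbb T)/(\mathbb T\times\mathbb T)]$, where the first torus acts diagonally and freely. This gives the free slicings required there, and their quotient fiber product presents the orbifold fiber product in (4.1).

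### 4.2. Construction

From now on each connected component has one positive end. There are then no nodes, and each vertex has one positive puncture $\gamma$ and negative punctures $\gamma_1,\dots,\gamma_l$. Stability gives $A(\gamma_i)<A(\gamma)$.

For each value $A$ of the action, choose $\kappa_A>1/A$ such that $\kappa_AA'<1$ for all action values $A'<A$, and $\kappa_AA'\notin\mathbb Z$ for all action values $A'$. Let $\mathcal H(A)$ be the Bergman bundle of the weight $\Phi=\kappa_Aa$. By (3.1):

* $\mathcal H(A)_v=0$ if $A(\gamma)<A$.
* $\mathcal H(A)_v$ contains the nowhere vanishing form $\mathrm e^{-\kappa_Aa}dz$ if $A(\gamma)=A$.

Put $d(\gamma)=\sum_A\lfloor\kappa_AA(\gamma)\rfloor$, which is a finite sum, and $d(\Gamma)=\sum_\Gamma d(\gamma)$. The bundle $\bigoplus_A\mathcal H(A)$ has rank $d(\Gamma^+)-d(\Gamma^-)$, and every vertex contributes at least $1$.

**Lemma 4.2.** *One can choose finitely many data of weight $\kappa_Aa$, for each $A$, so that every holomorphic building is regular.*

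*Proof.* We induct on $A$. The connected holomorphic buildings with positive end of action $A$ form a compact space. In such a building, every vertex but the top one is regular by induction. On the top vertex $\mathcal H(A)\ne0$, so Lemma 3.3(2) provides data that make it regular. By openness and compactness, finitely many data suffice. ∎

Let $E$ and $\mu$ be the sums over *all* these data. On a given moduli space, only finitely many summands are nonzero. Define $\mathscr M(\Gamma^-,\Gamma^+)=(G,\mathcal T,E,\mathfrak s)$ by Proposition 3.5, with energy $\sum_{\Gamma^+}A-\sum_{\Gamma^-}A$. Composition stacks one leveled solution on another and matches the markers.

The bundle $E$, the equation, and regularity are all defined vertex by vertex. So stacking identifies the source of (4.1) with the solutions that can be cut between two floors along $\Gamma$. It is a diffeomorphism onto this face by Theorem 3.4(3), and $E$ and $\mathfrak s$ are additive. The intermediate objects of a leveled building have distinct values of $d$, so faces do not meet themselves.

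Associativity and the description of corners hold because they hold for stacking. The labels of the ends were never used, which gives the symmetric action. Properness is (Q1). This is the flow category of Theorem B, up to a shrinking of the thickenings in §4.4.

### 4.3. Stable complex structures

Write $d^\pm=d(\Gamma^\pm)$. Let $\varrho=\sum|\omega_i|^2$, where $\omega_i$ is an orthonormal basis of $\bigoplus_A\mathcal H(A)$. This is a positive area form, defined vertex by vertex, that decays exponentially on the necks. Put
$$\tau(h)=d^-+\int\frac{\varrho}{1+\mathrm e^{a-h}} .$$
Here $h\in[-\infty,\infty]$ is a height on some floor. Lower floors contribute their whole mass and higher floors contribute nothing. So $\tau$ identifies the chain of these intervals, one for each floor, with $[d^-,d^+]$. A break along $\Gamma$ occurs at $\tau=d(\Gamma)$.

For $h$ at bounded distance from some $h_v$, the function $\tau$ is admissible in the coordinates of Proposition 3.5. Indeed, $\varrho$ has exponentially small mass in the middle of a long gap, and the integrand's other factor tends exponentially to $0$ or $1$ across the gap.

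#### Restoring translations

In the same coordinates, treat the heights $h_v$ as independent variables. The vectors $\partial_y$ and $\partial_{h_v}$ span a bundle $\widehat T$ over $\mathcal T$, whose transition matrices are continuous by Lemma 3.1. Its fiber is $\bigoplus_v\widehat T_v$, where $\widehat T_v$ is the tangent space to the solutions on $v$ *before* dividing by translation. So $\widehat T$ is additive. The natural map $\rho\colon\widehat T\to T\mathcal T$ is continuous, and its kernel is spanned by the translations of the floors.

**Lemma 4.3.** *Let $W$ be the real vector space with basis indexed by the integers $d^-<j\le d^+$. There are exact sequences*
$$0\to\widehat T\to T\mathcal T\oplus\mathbb R\oplus W\xrightarrow{\ \pi\ }W\to0 .$$
*On a face, this is the direct sum of the sequences of the factors, with $\partial_r$ as the summand $\mathbb R$ of the lower factor.*

*Proof.* Let $\mathsf h_j=\tau^{-1}(j-\frac12)$. On a broken building, this height depends only on the floor that contains it. Every floor contains some $\mathsf h_j$.

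Put $\phi(R)=1/\log(2+R)$ and $\mathsf r_j=\phi(\mathsf h_{j+1}-\mathsf h_j)$ for $d^-<j<d^+$. By Lemma 3.1, $\mathsf r_j$ is smooth. It vanishes exactly on the faces with $d(\Gamma)=j$, and there $d\mathsf r_j(\partial_r)=1$. On any other face it is pulled back from one factor, and $d\mathsf r_j(\partial_r)=0$.

Take the first map to be $X\mapsto(\rho X,0,(d\mathsf h_j(X))_j)$, and define
$$\pi(X,t,x)_j=d\mathsf r_j(X)-\phi'(\mathsf h_{j+1}-\mathsf h_j)\,(x_{j+1}-x_j)\quad(j<d^+),\qquad\pi(X,t,x)_{d^+}=t ,$$
with $\phi'(\infty)=0$.

The composite vanishes by the chain rule. The first map is injective because the $d\mathsf h_j$ detect translations of floors. To see that $\pi$ is surjective, use normal vectors for the infinite gaps, and then use $x$ for the finite ones. Exactness follows by counting ranks, and the behavior on faces is visible in the formula. ∎

#### The linear operator

We now work over $\overline{\mathcal M}=\mathfrak s^{-1}(0)$. Give each domain the conformal metric $u^*\mathsf g+\varrho$, which is asymptotically cylindrical on the necks. For a section $\eta$ of $u^*T\widehat Y$ and a Beltrami differential $\varphi$, put
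$$\mathcal D(\eta,\varphi)=\big(D_u\eta+du\circ\varphi,\ \ du^*\eta-\bar\partial^*\varphi\big).$$
We use unweighted $L^2$ Sobolev spaces, and $\mu$ maps into the first summand.

On a trivial cylinder, $\mathcal D$ is the direct sum of $\partial_s+\mathbf A_\gamma$ and the complex-linear operator $(\zeta,\varphi)\mapsto(\bar\partial\zeta+\varphi,\ \zeta-\bar\partial^*\varphi)$. The latter is invertible by Fourier transform. So (Q4) applies.

If an element $(0,X)$ is orthogonal to the image of $\mathcal D$, then $du(X)=0$, so $X=0$. By Lemma 3.3(2), finitely many data therefore make $\mathcal D+\mu$ surjective on a given vertex. The same holds after any change of $D_u$ of order zero that keeps $\mathcal D$ Fredholm.

#### Sliding to a complex operator

Let $B_u$ be the complex-antilinear part of $D_u$. For $h\in[-\infty,\infty]$, let $\mathcal D^h$ be $\mathcal D$ with $D_u$ replaced by
$$D_u+\chi(a-h)\big(K\,(da)^{0,1}\otimes\pi_\xi-B_u\big),$$
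where $\pi_\xi$ is the projection to $\xi$. Then $\mathcal D^{+\infty}=\mathcal D$, and $\mathcal D^{-\infty}$ is complex-linear.

The antilinear part $B_\gamma$ of $\mathbf A_\gamma$ is the symmetric endomorphism $-\frac12A(\gamma)\mathcal L_RJ$. Choose $K>\sup|\mathcal L_RJ|$, outside a countable set, so that all the operators $\mathbf A_\gamma-B_\gamma+KA(\gamma)$ are invertible.

**Lemma 4.4.** *For finite $h$, the operator $\mathcal D^h$ is surjective on every trivial cylinder.*

*Proof.* Only the part acting on $\xi$ has changed. It is $\partial_s+\mathbf A(s)$, with
$$\mathbf A(s)=\mathbf A_\gamma+\chi(A(\gamma)s-h)\,(KA(\gamma)-B_\gamma).$$
This family is self-adjoint and $\mathbf A'\ge0$. An element $\zeta$ of the cokernel satisfies $\partial_s\zeta=\mathbf A\zeta$, so
$$\tfrac d{ds}\langle\mathbf A\zeta,\zeta\rangle\ge2\|\mathbf A\zeta\|^2 .$$
Since $\langle\mathbf A\zeta,\zeta\rangle$ tends to zero at both ends, $\mathbf A\zeta=0$. So $\zeta$ is constant in $s$, and hence zero. ∎

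Let $V_\gamma$ be the kernel of this operator. It is a representation of $\mathbb Z/m_\gamma$, independent of $h$ by translation. Put $V_\Gamma=\bigoplus_\Gamma V_\gamma$.

To a point $(u,\tau)\in\overline{\mathcal M}\times[d^-,d^+]$ we attach an operator. On the floor of the corresponding height $h$ we use $\mathcal D^h$, including on the trivial cylinders of that floor. On lower floors we use $\mathcal D$, and on higher floors $\mathcal D^{-\infty}$. If $\tau$ is an endpoint or lies between floors, we insert a floor of trivial cylinders to carry $\mathcal D^h$.

This family satisfies the hypotheses of (Q4): a neck that crosses the height $h$, recentered there, converges to one of those trivial cylinders. Run the induction of Lemma 4.2 with pairs $(u,\tau)$ in place of $u$, using Lemma 4.4 on trivial cylinders. This enlarges the data so that all these operators become surjective after adding $\mu$. Their kernels form a vector bundle $\mathcal V$ over $\overline{\mathcal M}\times[d^-,d^+]$.

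**Lemma 4.5.** *Over $\overline{\mathcal M}$ there is a canonical additive isomorphism $\widehat T\cong\ker(\mathcal D+\mu)$.*

*Proof.* The space $\widehat T_v$ consists of the triples with $D_u\eta+du\circ\varphi+\mu(w)=0$, modulo the infinitesimal reparametrizations $(du(X),-\bar\partial X,0)$. Here $\eta$ and $X$ decay up to constants at the punctures. Since $du$ identifies the two spaces of constants, we may require both to decay.

The map $X\mapsto(du(X),-\bar\partial X)$ is injective with closed range, because $du$ is bounded below near the punctures. Its adjoint is the second component of $\mathcal D$. So orthogonal projection identifies $\widehat T_v$ with $\ker(\mathcal D+\mu)$, vertex by vertex.

For continuity, differentiate the solutions along a coordinate vector. By Theorem 3.4(1), on each half of a neck the result is a constant in $N$ plus a uniformly exponentially decaying term. For the vector $\partial_{\ell_e}$, the jump between the two constants comes with the Beltrami differential of the stretch. Apart from the decaying term, all of this is the reparametrization by a vector field that is constant on each half of the neck. Cut that vector field off near the thick part and subtract its reparametrization.

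The resulting representatives decay uniformly. They converge on compact sets when necks break, by Lemma 3.1 and elliptic regularity. So their inner products with the frames of (Q4) are continuous. ∎

Put $I^+=\ker(\mathcal D^{-\infty}+\mu)$, which is an additive complex vector bundle. We have shown that
$$\mathcal V_{d^+}=\widehat T\oplus V_{\Gamma^+},\qquad\mathcal V_{d^-}=I^+\oplus V_{\Gamma^-}.$$
On the face of $\Gamma$, let $'$ and $''$ denote the lower and upper factors. There
$$\mathcal V_\tau=\widehat T'\oplus\mathcal V''_\tau\quad(\tau\ge d(\Gamma)),\qquad \mathcal V_\tau=\mathcal V'_\tau\oplus I^{+\prime\prime}\quad(\tau\le d(\Gamma)). \tag{4.3}$$

### 4.4. Proof of Theorem B

We make three choices by induction on $d^+-d^-$. Each is made for one ordering of $\Gamma^\pm$, invariantly under $G$ and under permutations of equal entries, and is then transported to the other orderings. Invariance is achieved by averaging over these finite groups. At each stage the earlier choices prescribe the new one on every face, and the prescriptions agree on corners by associativity.

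*A splitting of Lemma 4.3 over $\overline{\mathcal M}$.* On the faces we use the direct sum of the earlier splittings. Splittings are sections of an affine bundle, so this extends by Tietze's theorem.

*Isomorphisms $\Psi_\tau\colon\mathcal V_{d^+}\to\mathcal V_\tau$ with $\Psi_{d^+}=1$.* On a face we use (4.3) to concatenate $1\oplus\Psi''$ with $\Psi'\oplus1$. Relative to any trivialization of $\mathcal V$ in $\tau$, this is a path of bundle automorphisms over the boundary, starting at the identity. Extend it to a neighborhood by Tietze's theorem. Then extend it to $\overline{\mathcal M}$ by scaling time with a cutoff function.

These two choices give isomorphisms over $\overline{\mathcal M}$:
$$T\mathcal T\oplus\mathbb R\oplus V_{\Gamma^+}\oplus W\;\cong\;\widehat T\oplus V_{\Gamma^+}\oplus W\;\cong\;I^+\oplus V_{\Gamma^-}\oplus W . \tag{4.4}$$
On each face, (4.4) is the composite of the isomorphisms of the two factors.

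*A neighborhood of $\overline{\mathcal M}$ in $\mathcal T$ over which $I^+$ and (4.4) extend.* Let $\partial'$ be the union of the products of the neighborhoods already chosen. It consists of the broken solutions all of whose floors lie in those neighborhoods, and it is open in $\partial\mathcal T$. Remove the rest of $\partial\mathcal T$.

The set $\overline{\mathcal M}\cup\partial'$ is now closed and $\sigma$-compact, so it has a second countable neighborhood. The bundle $I^+$ and the isomorphism (4.4) are given on this closed set, so they extend to a smaller invariant neighborhood. We take that as the new thickening. Its faces are exactly the products of the earlier thickenings, which are never shrunk again.

Finally $T\mathscr M=T\mathcal T-E$, and $E$ is complex and additive. So (4.4) is the equivalence (4.2), with $I=I^+-E$. ∎

*Remark 4.6 (Tame $J$).* The definition in [CH25] asks only that $J|_\xi$ tame $d\lambda$, and the results of §2.5 are quoted there in that generality. Granting them, our proof covers this case with two changes.

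First, $\partial_s+\mathbf A_\gamma$ is still invertible. Compactly supported sections satisfy $\int d\lambda(\partial_s\eta,\mathcal L_R\eta)=0$, which gives an a priori estimate. The index is zero, by deformation to a compatible structure.

Second, self-adjointness is needed in Lemma 4.4. Join $J$ to a compatible structure through tame ones, and identify the complex bundles along the path. Form $\mathcal D$ for each structure, using the complex-linear part of $du$. These operators are all invertible on trivial cylinders. So, after enlarging the data, their kernels form an additive bundle over $\overline{\mathcal M}\times[0,1]$. Trivialize it as in §4.4, and start the sliding homotopy from the compatible end.

## Appendix A. Gluing

We prove Theorem 3.4. Work in the chart of a regular solution $(u_0,w_0)$, with $E$ trivialized by Lemma 3.2. Let $\mathcal F_b(\eta,w)\in L^p_\delta$ be the left side of the equation, parallel transported to $u^*$.

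Constant sections of $N$ exponentiate to holomorphic cylinders. So on a neck
$$\mathcal F_b(\eta,w)=L\eta+Q(\eta)(\nabla\eta,\pi^\perp\eta)+O(\mathrm e^{-\mathrm{dist}}), \tag{A.1}$$
where $Q$ is smooth, $Q(0)=0$, and the last term is $\mu(w)$. Constant sections remain solutions when the middle band is stretched, so this form persists, with coefficients smooth in the stretch.

Together with Lemma 3.3(1), this shows that the derivatives of $\mathcal F$ of each order in $(b,\eta,w)$ are bounded, uniformly in the neck lengths. Moreover $\mathcal F_b(\eta_b,w_0)\to0$ as $b\to b_0$.

**Step 1: The neck estimate.** There are $\delta_0\in(0,1)$ and $C$ with the following property. For every neck $Z$, of any length, and every weight $\varpi(s)$ with $|(\log\varpi)'|\le\delta_0$,
$$\|\varpi|\eta|_*\|_{L^p(Z)}\le C\|\varpi L\eta\|_{L^p(Z)}+C\|\varpi|\eta|_*\|_{L^p(Z_0)} , \tag{A.2}$$
provided the left side is finite. Here $Z_0$ is the union of the unit bands at the boundary of $Z$.

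To see this, split off the mean $\bar\eta(s)$ of the $N$-component over each circle. The operator $L$ respects this splitting, and $L\bar\eta=\partial_s\bar\eta$. On the complement, $L\colon W^{1,p}\to L^p$ is invertible over $\mathbb R\times S^1$, and $|\cdot|_*$ controls the $W^{1,p}$ norm by the Poincaré inequality. Conjugating by $\varpi$ perturbs $L$ by at most $\delta_0$. Cutting off on $Z_0$ gives (A.2).

Choose $u^*$ so close to $u_0$ that the $Q$-term of (A.1) can be absorbed in (A.2). Apply this to a solution, with $\varpi=\min(\mathrm e^{\delta_0\mathrm{dist}},j)$, and let $j\to\infty$. With elliptic regularity on compact sets, we find that all solutions uniformly close to $(u_0,w_0)$ satisfy
$$\|\eta\|_{\delta_0}\le C. \tag{A.3}$$
Fix $\delta\le\delta_0/2$. Then convergence of solutions in the sense of §2.3 implies $\|\eta-\eta_b\|_\delta\to0$.

**Step 2: Uniform invertibility.** At $(u_0,w_0)$, the derivative $d\mathcal F$ in $(\eta,w)$ is surjective. Observables separate the vectors in its kernel. So we can choose a finite list $\Lambda$ of observables such that $(d\mathcal F,d\Lambda)$ is bijective. We claim that it has a uniformly bounded inverse at $(b,\eta_b,w_0)$, for $b$ near $b_0$.

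Its index is zero by (Q2), so it suffices to bound it below. Suppose $b_j\to b_0$, and that unit vectors $(\zeta_j,\dot w_j)$ have images tending to zero. The weighted bound makes the oscillation of $\zeta_j$ deep in the necks uniformly small. So by Rellich's theorem, a subsequence converges uniformly to a section with matching limits. The limit lies in the kernel at $b_0$, so it is zero.

Thus $\sup|\zeta_j|+|\dot w_j|\to0$. The elliptic estimate on the thick part and (A.2) on the necks now give $\|\zeta_j\|_\delta\to0$, a contradiction.

This argument also applies if $\Lambda$ includes the $N$-components of $\eta$ at the ends and at the midpoints of the necks. Regularity of $u_0$ allows that choice. It follows that nearby solutions are regular.

**Step 3: Solving the equation.** Apply the inverse function theorem, with these uniform constants, to $(\mathcal F_b,\Lambda)$. For each $b$ near $b_0$ and $x$ near $\Lambda(u_0,w_0)$, it gives a unique solution $(\eta,w)(b,x)$ with $\Lambda=x$ in a ball of fixed radius. Its derivatives of each order in $(b,x)$ are uniformly bounded. By Step 1, every solution close to $(u_0,w_0)$ is of this form.

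By (A.3) and Lemma 3.3(1), cutting the neck $e$ changes $(\mathcal F,\Lambda)$ by $O(\mathrm e^{-\epsilon\ell_e})$. The local inverse is uniformly Lipschitz, so
$$\|\eta(b,x)^e-\eta(b^e,x)\|_\delta+|w(b,x)-w(b^e,x)|\le C\mathrm e^{-\epsilon\ell_e}.$$
Hence admissible functions become admissible functions of $(b,x)$.

**Step 4: Uniqueness of limits.** Let solutions $u_j$ converge to $u$, with coordinates $z_{v,j}$. Let $z'_j$ be any other sequence of affine coordinates on their components. After passing to a subsequence, one of two things happens.

* For some $v$, the transitions between $z'_j$ and $z_{v,j}$ converge.
* The unit disc of $z_j'$ shrinks to a non-special point or sinks into a neck. In the coordinate $z'_j$ the limit map is then a constant or a trivial cylinder, and ends or energy accumulate at no more than one finite point.

Suppose the $z_j'$ come from a vertex of a second limit $u'$. That vertex has positive energy, or it has two finite special points with an end or positive energy beyond each. So the second case is excluded.

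By symmetry, the vertices of $u$ and $u'$ correspond bijectively. The limits of the transitions form an isomorphism $u\cong u'$, which respects matchings, markings and $w$. So limits are unique. The same argument shows that isomorphisms between the terms of two convergent sequences subconverge to an isomorphism of the limits.

**Step 5: Slices and changes of coordinates.** Changes of the coordinates $z_v$, together with overall translation, give a local action of $\mathrm{Aff}(\mathbb C)^{V}\times\mathbb R$ on the parameters $(b,x)$, where $V$ is the set of vertices. The substitution $z_v\mapsto t_vz_v+t'_v$ acts by
$$q_e\mapsto\tilde q_e=t_vq_e/t_{v'},\qquad c_e\mapsto t_vc_e+t_v'-\tilde q_e\,t'_{v'} .$$
On an observable it acts by moving the test function. So the action is admissible.

It is infinitesimally free at $u_0$. Indeed, a holomorphic vector field that vanishes at the special points and is killed by $du_Y$ is zero by stability, and translation changes the observables of $a$. So we can cut out a slice by fixing some of the positions $c$, the Reeb angles, and the entries of $x$. Let $y$ be the remaining ones.

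Every nearby solution has a representative in the slice. In a small enough slice this representative is unique. Otherwise Step 4 would give isomorphisms converging to an automorphism of $u_0$. By Lemma 2.2 that automorphism is the identity, which contradicts transversality of the slice. This proves (1), and Step 4 gives the Hausdorff property.

Suppose a solution lies in two slices. Near it, write each coordinate $z_v$ of the second chart as an unknown affine function of a coordinate of the first chart on the same component. The parameters and observables of the second chart are admissible functions of these unknowns and of the first slice. The exceptions are the lengths and angles of broken edges, which change by adding such functions. The second slice is transverse to the action, so the implicit function theorem determines the unknowns admissibly. This proves (2).

Finally, a solution with broken Reeb edges is a tuple of solutions for the pieces. The limits of $\eta$ at the ends of the pieces determine the angles and relative translations. These limits are admissible, and each observable involves only one piece. So the argument for (2) also proves (3). ∎
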